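\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ucr}[1]{\operatorname{cr}(#1)}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the asymptotic Zarankiewicz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zarankiewicz's conjecture asserts that every drawing of $K_{m,n}$ in the plane has at least
\[
Z(m,n):=\Big\lfloor\frac m2\Big\rfloor\Big\lfloor\frac{m-1}2\Big\rfloor
\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor
\]
crossings. Balogh, Layman, Lidick\'y, Pfender, Salazar, Spiro and Volec obtained the bound $\ucr{K_{n,n}}\ge 0.96936\,Z(n,n)+o(n^4)$ from a large flag algebra computation, and OpenAI proved the whole conjecture by polynomial interpolation.

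We give a short proof that $\ucr{K_{n,n}}\ge(1-10/n)\,n^4/16$. It keeps the outline of OpenAI's proof but removes both of its interpolation arguments. One is replaced by a greedy chain of subspaces, and the other by the invertibility of a diagonal matrix with diagonal entries $\pm1$. The exact formula for even $m$ and $n$ and the asymptotic form of Hill's conjecture follow in a few lines.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\ucr{G}$ is the least number of edge crossings with which a graph $G$ can be drawn in the plane. Tur\'an's brick factory problem asks for $\ucr{K_{m,n}}$. Zarankiewicz~\cite{Z} found drawings with $Z(m,n)$ crossings, but his proof of their optimality was flawed, and the equality $\ucr{K_{m,n}}=Z(m,n)$ remained a conjecture until 2026. Progress was usually measured by the constant
\[
L:=\lim_{n\to\infty}\frac{\ucr{K_{n,n}}}{Z(n,n)}\le1 .
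\]
Here $Z(n,n)=n^4/16+O(n^3)$, and the asymptotic conjecture is the statement $L=1$.

The bound $L\ge0.8$ comes from the work of Kleitman~\cite{Kl}. Semidefinite programming raised it to $0.83$~\cite{dK1}, then to $0.859$~\cite{dK2}, and then to $0.8878$~\cite{BP}. Norin and Zwols reached $0.905$, and Brosch and Pikhurko reached $0.935$, in unpublished work reported in~\cite{B}. The last result in this series is the main theorem of~\cite{B}.

\begin{theorem}[Balogh, Layman, Lidick\'y, Pfender, Salazar, Spiro and Volec~\cite{B}]\label{thm:old}
$L>0.96936$.
\end{theorem}

Its proof applies flag algebras to $1{,}931{,}529$ crossing patterns of $K_{4,4}$ and took $3{,}233$ hours of computation. In a manuscript released in October 2026, OpenAI~\cite{OB} proved that $\ucr{K_{m,n}}=Z(m,n)$ for all $m$ and $n$. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} extended this to the independent odd crossing number, using interpolation over function fields of characteristic two. Either result implies Theorem~\ref{thm:old}. The purpose of this note is to reach it by a simpler route, through the following bound.

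\begin{theorem}\label{thm:main}
If $m$ and $n$ are positive integers and $n$ is even, then
\[
\ucr{K_{m,n}}\ge\frac{m^2n^2}{16}-\frac{mn(m+n-2)}4 .
\]
Consequently $\ucr{K_{n,n}}\ge(1-10/n)\,n^4/16$ for every $n$, even or odd, and $L=1$.
\end{theorem}

In particular $\ucr{K_{n,n}}>0.96936\,n^4/16$ as soon as $n\ge327$. Since Theorem~\ref{thm:main} covers all drawings, it also contains the bounds of~\cite{B} for rectilinear drawings and for drawings with a forbidden $K_{3,4}$.

The outline of the proof is due to OpenAI~\cite{OB}. The signed crossings between the stars of the $i$th and $j$th vertices of one part are recorded in a matrix $M_{ij}$, to which each crossing contributes rank at most one. The topology of the plane forces $M_{ij}=X_i-Y_j$. If every $M_{ii}$ is invertible, an inequality for subspaces shows that the $M_{ij}$ have at least half of full rank on average. Our contribution is to simplify the three steps that carry the work.
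\begin{itemize}
\item \emph{The subspace inequality.} In~\cite{OB} it is proved with spaces of vector-valued polynomials constrained at interpolation nodes, by comparing the degrees of minors with their orders of vanishing. We prove it, without a rounding that matters only for odd $m$, from the formula for the dimension of a sum of two subspaces (Lemma~\ref{lem:sub}).
\item \emph{The invertibility of $M_{ii}$.} In~\cite{OB} this uses Lagrange weights and an inductive theorem on bivariate interpolation over two triangles. We weight a crossing by a tensor product of two generic rank-one matrices. It then suffices to check one example, in which $M_{ii}$ is diagonal (Lemma~\ref{lem:weights}).
\item \emph{Adjacent edges.} In~\cite{OB} they carry half-integer correction terms, and the weights must be designed to cancel some of these. We intersect the drawing with a parallel copy of itself and count every crossing that appears (Lemma~\ref{lem:copy}). This causes the cubic error term, and it is what allows such simple weights.
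\end{itemize}

When both parts have even size, the error term can be removed afterwards, which recovers these cases of the exact formula.

\begin{theorem}[OpenAI~\cite{OB}]\label{thm:even}
If $m$ and $n$ are even, then $\ucr{K_{m,n}}=Z(m,n)$.
\end{theorem}

Hill's conjecture is the corresponding formula for complete graphs,
\[
\ucr{K_n}=H(n):=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor
\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor .
\]
It too was proved by OpenAI~\cite{OC}; see~\cite{Ba,Sa,SS} for expositions and extensions. Flag algebras give $\ucr{K_n}\ge0.9899\,H(n)+o(n^4)$~\cite{B}. Theorem~\ref{thm:main} recovers the sharp constant.

\begin{theorem}[OpenAI~\cite{OC}]\label{thm:hill}
$\ucr{K_n}\ge(1-o(1))\,H(n)$.
\end{theorem}

Section~\ref{sec:la} contains the linear algebra and Section~\ref{sec:copy} the topology. They are combined in Section~\ref{sec:general} to prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:old}. Theorems~\ref{thm:even} and~\ref{thm:hill} are deduced in Sections~\ref{sec:even} and~\ref{sec:hill}.

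\subsection{Notes on AI}
This note was written by an AI model. The proofs use no machine computation, and they assume no result of~\cite{B,OB,OC,SS}.

\subsection{Notation}
The graph $K_{m,n}$ has red vertices $a_1,\dots,a_m$ and blue vertices $b_1,\dots,b_n$. The edge $e_{ip}$ is directed from $a_i$ to $b_p$. As in~\cite{B}, we write $K^D$ for a drawing and $\ucr{K^D}$ for its number of crossings. We make the usual assumptions, which do not affect the crossing number: edges are simple polygonal arcs, their interiors meet only in finitely many crossings, no three pass through one crossing, and adjacent edges do not cross.

The Kronecker product $P\otimes Q$ of two $s\times s$ matrices is an $s^2\times s^2$ matrix. It is bilinear in $P$ and $Q$, and its rank is $\rank P\cdot\rank Q$.

\section{Linear Algebra}\label{sec:la}

\subsection{Intersections of Subspaces}

The first lemma appears in~\cite{OB}, with $\lfloor m^2/4\rfloor$ in place of $m^2/4$. The chain in our proof is the classical slope filtration of Harder and Narasimhan~\cite{HN}; see~\cite{FW} and~\cite[Section~1.3]{BS} for its use in vector spaces. We prove the little that we need about it.

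\begin{lemma}\label{lem:sub}
Let $A_1,\dots,A_m,B_1,\dots,B_m$ be subspaces of a finite-dimensional vector space $V$, with $A_i\cap B_i=0$ for every $i$. Then
\[
\sum_{i,j=1}^m\dim(A_i\cap B_j)\le\frac{m^2}4\dim V .
\]
\end{lemma}

\begin{proof}
For a subspace $S$ put $\alpha(S)=\sum_i\dim(A_i\cap S)$ and $\beta(S)=\sum_i\dim(B_i\cap S)$. We must bound $\sum_j\alpha(B_j)$. For all subspaces $S$ and $T$,
\begin{align}
\beta(S)&\le m\dim S-\alpha(S),\label{eq:disjoint}\\
\alpha(S)-\alpha(S\cap T)&\le\alpha(S+T)-\alpha(T).\label{eq:super}
\end{align}
The first holds because $A_i\cap B_i=0$, and the second because $(A_i\cap S)+(A_i\cap T)\subseteq A_i\cap(S+T)$.

Build a chain $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k=V$ greedily, choosing $V_t\supsetneq V_{t-1}$ to maximize the slope
\[
\mu_t=\frac{\alpha(V_t)-\alpha(V_{t-1})}{\dim V_t-\dim V_{t-1}} .
\]
Only finitely many slopes are possible, so the maximum exists. The space $V_{t+1}$ was a candidate at step $t$, with slope a weighted average of $\mu_t$ and $\mu_{t+1}$. Hence $\mu_1\ge\dots\ge\mu_k\ge\mu_{k+1}:=0$.

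Apply~\eqref{eq:super} with $S=B_j\cap V_t$ and $T=V_{t-1}$, and use the maximality of $\mu_t$:
\begin{align*}
\alpha(B_j\cap V_t)-\alpha(B_j\cap V_{t-1})
&\le\mu_t\big(\dim(S+T)-\dim T\big)\\
&=\mu_t\big(\dim(B_j\cap V_t)-\dim(B_j\cap V_{t-1})\big).
\end{align*}
Add these inequalities over $t$ and $j$. Summing by parts, applying~\eqref{eq:disjoint}, and summing by parts again, we get
\begin{align*}
\sum_j\alpha(B_j)
&\le\sum_t\mu_t\big(\beta(V_t)-\beta(V_{t-1})\big)
=\sum_t(\mu_t-\mu_{t+1})\,\beta(V_t)\\
&\le\sum_t(\mu_t-\mu_{t+1})\big(m\dim V_t-\alpha(V_t)\big)
=\sum_t\mu_t(m-\mu_t)(\dim V_t-\dim V_{t-1}).
\end{align*}
The lemma follows because $\mu_t(m-\mu_t)\le m^2/4$.
\end{proof}

\subsection{Weights}

The second lemma assigns a matrix to each blue vertex. Its proof comes from a simple picture: if $2s$ edges leave a vertex and each is paired with the opposite one, then any two of the resulting $s$ paths cross at that vertex.

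\begin{lemma}\label{lem:weights}
Let $n=2s$. There are real $s\times s$ matrices $W_1,\dots,W_n$ of rank at most one such that $\sum_pW_p=0$ and, for every linear order $\prec$ on $\{1,\dots,n\}$, the matrix
\[
R_\prec=\sum_{p\prec q}W_p\otimes W_q
\]
is invertible.
\end{lemma}

\begin{proof}
Given an invertible $n\times n$ matrix $Q$, define
\[
W_p(k,\ell)=Q(k,p)\,Q^{-1}(p,s+\ell)\qquad(1\le k,\ell\le s).
\]
Each $W_p$ is a column times a row, and $\sum_pW_p$ is the upper right block of $QQ^{-1}$, which is zero. Each $\det R_\prec$ is a rational function of the entries of $Q$. Finitely many nonzero real rational functions are simultaneously nonzero at a generic point, so it suffices to find a suitable $Q$ for each order separately. Permuting the columns of $Q$ permutes the $W_p$, so it suffices to treat the natural order.

Take the block matrix
\[
Q=\begin{pmatrix}I_s&I_s\\0&I_s\end{pmatrix},\qquad\text{so that}\qquad
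Q^{-1}=\begin{pmatrix}I_s&-I_s\\0&I_s\end{pmatrix}.
\]
Then $W_k=-P_k$ and $W_{s+k}=P_k$ for $1\le k\le s$, where $P_k$ has a $1$ in position $(k,k)$ and zeros elsewhere. Therefore
\[
R_<=2\sum_{k<\ell}P_k\otimes P_\ell-\sum_{k,\ell}P_k\otimes P_\ell .
\]
This is a diagonal matrix, and each of its diagonal entries is $1$ or $-1$.
\end{proof}

\section{Parallel Drawings}\label{sec:copy}

Give a crossing of a directed curve $\gamma$ by a directed curve $\gamma'$ the sign $+1$ if $\gamma'$ passes from the left of $\gamma$ to its right, and $-1$ otherwise. We use one standard fact: \emph{for two closed polygonal curves in general position in the plane, the signs of their crossings add up to zero.} Indeed, as a point travels along $\gamma'$, the winding number of $\gamma$ about it drops by the sign of each crossing, and it ends at its initial value.

Signed crossings in graph drawings go back to Tutte~\cite{T}. The construction below is a bipartite variant of the one in~\cite[Section~3]{SS}.

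\begin{lemma}\label{lem:copy}
For every drawing $K^D$ of $K_{m,n}$ one can draw a second copy of $K_{m,n}$, in general position with respect to $K^D$, with the following properties. Write $f'$ for the copy of an edge $f$, and $I(e,f)$ for the sum of the signs of the crossings of $e$ by $f'$.
\begin{itemize}
\item[(a)] There are exactly $2\ucr{K^D}+m\binom n2+n\binom m2$ crossings between $K^D$ and the copy.
\item[(b)] For each $i$ there is a linear order $\prec_i$ on $\{1,\dots,n\}$ such that $I(e_{ip},e_{iq})$ is $1$ if $p\prec_iq$ and $0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Around each vertex take a small disk that meets $K^D$ only in radii. Outside these disks, draw each $f'$ close to $f$ on its left. A crossing of $e$ and $f$ produces one crossing of $e$ by $f'$ and one of $f$ by $e'$. The two drawings have no other common points outside the disks.

At a vertex $v$, number the edges $f_1,\dots,f_d$ clockwise if $v$ is red and counterclockwise if $v$ is blue. All edges leave red vertices and enter blue ones, so in both cases $f_\ell'$ meets the boundary of the disk just before $f_\ell$. Put the copy $v'$ in the sector just before $f_1$. Complete $f_\ell'$ by an arc from $v'$ that goes around $v$ across $f_1,\dots,f_{\ell-1}$; see Figure~\ref{fig:copy}.

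Inside the disk, $f_\ell'$ crosses $f_k$ once if $k<\ell$ and not at all otherwise. This adds $\binom d2$ crossings at $v$, which proves~(a). If $v$ is red, all these crossings are positive. They are the only crossings of $f_k$ by $f_\ell'$, because adjacent edges of $K^D$ do not cross and no edge meets its own copy. This proves~(b).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\draw[dotted] (0,0) circle (1.6);
\foreach \j/\t/\u/\r in {1/135/147/1.3,2/45/57/1.05,3/-45/-33/0.8,4/-135/-123/0.55}{
  \draw[thick,->] (0,0)--(\t:2.05);
  \node at (\t:2.35) {$f_{\j}$};
  \draw[densely dashed,->] (180:0.9)--(165:\r) arc (165:\u:\r)--(\u:2.05);
  \node at (\u:2.35) {$f'_{\j}$};
}
\filldraw[fill=red] (0,0) circle (2.2pt);
\filldraw[fill=white] (180:0.9) circle (2.2pt);
\node at (0.3,0) {$v$};
\node at (-1.05,-0.25) {$v'$};
\end{tikzpicture}
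\caption{A red vertex and its copy (dashed). The edge $f'_\ell$ crosses $f_k$ exactly when $k<\ell$.}
\label{fig:copy}
\end{figure}

\section{General Drawings}\label{sec:general}

We now bound from below the number of crossings that Lemma~\ref{lem:copy}(a) counts exactly.

\begin{lemma}\label{lem:main}
Let $n$ be even and let $K^D$ be a drawing of $K_{m,n}$. There are at least $m^2n^2/8$ crossings between $K^D$ and its copy from Lemma~\ref{lem:copy}.
\end{lemma}

\begin{proof}
Put $N=n^2/4$. With the weights from Lemma~\ref{lem:weights}, define the $N\times N$ matrices
\[
M_{ij}=\sum_{p,q=1}^nI(e_{ip},e_{jq})\,W_p\otimes W_q\qquad(1\le i,j\le m).
\]
Each term has rank at most one, and it vanishes unless $e_{jq}'$ crosses $e_{ip}$. So the number of crossings between the two drawings is at least $\sum_{i,j}\rank M_{ij}$. By Lemma~\ref{lem:copy}(b) we have $M_{ii}=R_{\prec_i}$, which is invertible.

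Extend $I$ bilinearly, fix $i$ and $j$, and put $h(p,q)=I(e_{ip}-e_{1p},\,e_{jq}-e_{1q})$. The signed crossings of the closed walk $a_ib_pa_1b_1a_i$ in $K^D$ by the closed walk $a_j'b_q'a_1'b_1'a_j'$ in the copy add up to zero. That is,
\[
h(p,q)-h(p,1)-h(1,q)+h(1,1)=0 .
\]
Multiply by $W_p\otimes W_q$ and sum over $p$ and $q$. The last three terms disappear because $\sum_pW_p=0$, and what remains is
\[
M_{ij}-M_{i1}-M_{1j}+M_{11}=0 .
\]
Thus $M_{ij}=X_i-Y_j$, where $X_i=M_{i1}$ and $Y_j=M_{11}-M_{1j}$.

In $\R^{2N}$ consider the subspaces
\[
A_i=\{(x,X_ix):x\in\R^N\},\qquad B_j=\{(x,Y_jx):x\in\R^N\}.
\]
Then $\dim(A_i\cap B_j)=\dim\ker M_{ij}=N-\rank M_{ij}$, and in particular $A_i\cap B_i=0$. Lemma~\ref{lem:sub} gives
\[
\sum_{i,j}\rank M_{ij}\ge m^2N-\frac{m^2}4\cdot2N=\frac{m^2n^2}8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:old} and~\ref{thm:main}]
Let $n$ be even. Lemmas~\ref{lem:copy}(a) and~\ref{lem:main}, applied to an optimal drawing, give
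\[
2\ucr{K_{m,n}}+\frac{mn(m+n-2)}2\ge\frac{m^2n^2}8,
\]
which is the first bound of Theorem~\ref{thm:main}. For arbitrary $n\ge2$, apply this bound to $K_{n,n}$ if $n$ is even and to its subgraph $K_{n,n-1}$ if $n$ is odd. In both cases
\[
\ucr{K_{n,n}}\ge\frac{n^2(n-1)^2}{16}-\frac{n^3}2\ge\Big(1-\frac{10}n\Big)\frac{n^4}{16},
\]
and for $n=1$ this is trivial. Since $\ucr{K_{n,n}}\le Z(n,n)\le n^4/16$, we conclude that $L=1>0.96936$.
\end{proof}

\section{Parts of Even Size}\label{sec:even}

Duplicating vertices is a standard device in this subject; see for example~\cite{CRS}. Here it magnifies any counterexample until it violates Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:double}
If $m$ is even, then $\ucr{K_{m,2n}}\le4\ucr{K_{m,n}}+nm(m-2)/4$.
\end{lemma}

\begin{proof}
In an optimal drawing of $K_{m,n}$, replace each edge by two parallel strands from its red end. Every crossing becomes four. View a small neighborhood of a blue vertex as a square, with $m/2$ pairs of strands entering through the top and $m/2$ through the bottom. Replace the vertex by two twins on the horizontal midline. Join the left strand of each pair to the left twin and the right strand to the right twin by straight segments. The only new crossings are one for every two pairs entering through the same side, so there are $2\binom{m/2}2=m(m-2)/4$ in each square.
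\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For even $m$ and $n$ let $\delta(m,n)=Z(m,n)-\ucr{K_{m,n}}\ge0$. Here $Z(m,n)=m(m-2)n(n-2)/16$, so $Z(m,2n)=4Z(m,n)+nm(m-2)/4$. Lemma~\ref{lem:double} therefore gives $\delta(m,2n)\ge4\delta(m,n)$, and the same holds with the parts exchanged. Hence
\[
16^k\,\delta(m,n)\le\delta(2^km,2^kn)\qquad\text{for all }k\ge1 .
\]
By Theorem~\ref{thm:main} the right side is $O(8^k)$ as $k\to\infty$, so $\delta(m,n)=0$.
\end{proof}

\section{Hill's Conjecture}\label{sec:hill}

The passage to complete graphs is the averaging argument of Richter and Thomassen~\cite{RT}.

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
Take an optimal drawing of $K_{2n}$, color a uniformly random set of $n$ vertices red and the rest blue, and keep only the edges joining different colors. Each crossing involves four distinct vertices, so it survives with probability $1/4+o(1)$. By Theorem~\ref{thm:main},
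\[
\ucr{K_{2n+1}}\ge\ucr{K_{2n}}\ge(4-o(1))\ucr{K_{n,n}}\ge(1-o(1))\frac{(2n)^4}{64}.
\]
Since $H(n)=(1+o(1))\,n^4/64$, the theorem follows.
\end{proof}

\section{Conclusion}

The constant $1/16$ in the brick factory problem can be obtained without computation or interpolation. In the proof above it is a product of three factors. The matrices have order $n^2/4$, their average rank is at least half of that, and the copy sees each original crossing twice. The argument does not give the exact value of $\ucr{K_{m,n}}$ when a part has odd size, and it does not treat the independent odd crossing number. For those results we refer to~\cite{OB} and~\cite{SS}.

\end{document}
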